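\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\N}{\mathbb N}
\newcommand{\sO}{\mathcal O}\newcommand{\sH}{\mathcal H}\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}\newcommand{\sK}{\mathcal K}\newcommand{\sM}{\mathcal M}
\newcommand{\sG}{\mathcal G}\newcommand{\fm}{\mathfrak m}\newcommand{\ff}{\mathfrak f}
\newcommand{\Fil}{\mathrm{fil}}\newcommand{\sw}{\mathrm{sw}}
\newcommand{\rsw}{\mathrm{rsw}}\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Kato's filtration on log regular schemes]{Kato's ramification filtration on
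log regular schemes of equal and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Krishna and Majumder identified Kato's ramification subgroups of
$H^{q+1}(X\setminus E,\Z/p^m(q))$ with hypercohomology groups of $X$, for $X$ a regular
$F$-finite $\F_p$-scheme and $E$ a simple normal crossing divisor. We prove their theorem
for all log regular $\F_p$-schemes, without $F$-finiteness or excellence. We then extend it
to all excellent log regular schemes of mixed characteristic whose boundary contains the
special fibre. The main step is a purity theorem for $p$-adic vanishing cycles, proved by
descent along a perfectoid tower of Kummer extensions. As an application, Kato's filtration
is functorial in both characteristics and in all degrees.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
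Fix a prime $p$ and integers $m\ge1$, $q\ge0$. On a regular scheme $Y$, let $\Z/p^m(q)$ be
$\mu_{p^m}^{\otimes q}$ if $p$ is invertible and $W_m\Omega^q_{Y,\log}[-q]$ if $p=0$. Put
$H^{q+1}_m(Y)=H^{q+1}(Y,\Z/p^m(q))$. Kato \cite{Ka1} attached a Swan conductor to every such
class over a henselian discrete valuation field of any characteristic.

Let $X$ be normal, and let $E=\bigcup E_i$ be a divisor with regular complement
$j\colon U\hookrightarrow X$. A class $\chi\in H^{q+1}_m(U)$ then has a conductor
$\sw_i(\chi)$ along each $E_i$, which is zero unless $p$ vanishes on $E_i$. For
$D=\sum n_iE_i\ge0$, one sets
\[
\Fil_DH^{q+1}_m(U)=\{\chi\in H^{q+1}_m(U)\mid \sw_i(\chi)\le n_i\ \text{for all } i\}.
\]

This definition involves only the generic points of $E$, so it says nothing directly about
the other points of $E$, or about pull-backs. Kerz--Saito \cite{KS} expressed the group as a
hypercohomology group of $X$ when $q=0$. Krishna--Majumder \cite[Thm.~1.3]{KM} did so for all
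$q$, proving that
\begin{equation}\label{eq:KM}
\Fil_DH^{q+1}_m(U)\cong
\mathbb H^1\bigl(X,\ Z_1\Fil_DW_m\Omega^q_U\xrightarrow{1-C}\Fil_DW_m\Omega^q_U\bigr).
\end{equation}
They assume that $X$ is an $\F_p$-scheme, that it is $F$-finite, and that $(X,E)$ is an
snc-pair, that is, $X$ is regular and $E$ has simple normal crossings. In this paper we drop
the second assumption, allow toroidal singularities in place of the third, and treat mixed
characteristic as well.

\subsection{Ramification subgroups as hypercohomology}
A \emph{log regular pair} $(X,E)$ consists of a Noetherian scheme $X$ with a fine saturated
\'etale log structure which is regular in the sense of \cite{Ka2}, and the reduced divisor
$E$ on which this structure is non-trivial. We call it \emph{admissible} in the following
two cases.
\begin{itemize}
\item[(P)] $p=0$ on $X$.
\item[(M)] $X$ is excellent and $p$ is invertible on $U$.
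\end{itemize}
Case (M) includes every regular model, over an excellent discrete valuation ring of
characteristic $(0,p)$, whose reduced special fibre has normal crossings. The multiplicities
are arbitrary, and $E$ may also have horizontal components.

Put $\sH^{q+1}_m=R^{q+1}j_*\Z/p^m(q)$. For a Weil divisor $D\ge0$ supported on $E$, let
$\Fil_D\sH^{q+1}_m$ be the subsheaf of sections $\chi$ with the following property. For each
geometric point $\bar x$ of characteristic $p$ and each $f\in\sO_X(-D)_{\bar x}$, one has
\begin{equation}\label{eq:test}
\{\chi,1+fT\}=0
\end{equation}
on the preimage of $U$ in the strict localization of $\mathbb A^1_X$ at $(\bar x,T=0)$.
We define
\[
\Z/p^m(q)_{X|D}=\mathrm{fib}\Bigl(\tau_{\le q+1}Rj_*\Z/p^m(q)\longrightarrow
\bigl(\sH^{q+1}_m/\Fil_D\sH^{q+1}_m\bigr)[-q-1]\Bigr).
\]
Condition \eqref{eq:test} is imposed at points of every codimension, and for Cartier $D$ it
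is stable under pull-back.

\begin{thm}\label{thm:main}
For every admissible pair $(X,E)$ and all $D\ge0$, $m\ge1$, $q\ge0$, restriction to $U$
induces an isomorphism
\[
\mathbb H^{q+1}\bigl(X,\Z/p^m(q)_{X|D}\bigr)\xrightarrow{\ \cong\ }\Fil_DH^{q+1}_m(U).
\]
Moreover, we have the following.
\begin{enumerate}
\item In case {\rm(P)}, the filtered de Rham--Witt complex of $(X,E)$ is good in the sense
of \cite{KM}, and
\[
\Z/p^m(q)_{X|D}\simeq
\bigl[Z_1\Fil_DW_m\Omega^q_U\xrightarrow{1-C}\Fil_DW_m\Omega^q_U\bigr][-q].
\]
Thus \eqref{eq:KM} holds for every log regular pair over $\F_p$.
\item In case {\rm(M)}, if $E=V(p)_{\rm red}$, then
$\Z/p^m(q)_{X|0}\simeq\tau_{\le q}Rj_*\mu_{p^m}^{\otimes q}$.
\item In case {\rm(M)}, suppose that $(X,E)$ is an snc-pair and that $\sO(U)$ contains a
primitive $p$-th root of unity $\zeta$. Let $D^*$ be the positive part of
$\mathrm{div}((\zeta-1)^p)-D$. At a point of characteristic $p$, the stalk of
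$\Fil_D\sH^{q+1}_1$ is generated by the classes
\[
\{a_0,\dots,a_q\}\otimes\zeta^{\otimes-1},\qquad a_l\in j_*\sO_U^\times,
\]
where $a_0\in1+\sO_X(-D^*)$ is required if the point lies on $D^*$.
\end{enumerate}
\end{thm}

\subsection{Purity and functoriality}
The theorem rests on the following local statement.

\begin{thm}\label{thm:purity}
Let $(X,E)$ be admissible and let $\bar x$ be a geometric point of characteristic $p$. An
element of $(\sH^{q+1}_m)_{\bar x}$ is zero if its Swan conductor vanishes along every
branch of $E$ at $\bar x$.
\end{thm}

It follows that a bound on the conductor in codimension one propagates to all traits.

\begin{cor}\label{cor:funct}
Let $(X,E)$ be admissible, let $D$ be Cartier, and let $\chi\in\Fil_DH^{q+1}_m(U)$. Let
$(K,v)$ be a henselian discrete valuation field, and let $\Spec\sO_K\to X$ send the generic
point into $U$. Then $\sw(\chi_K)\le v(D)$. In particular, a morphism $g\colon X'\to X$ of
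admissible pairs with $g(U')\subset U$ satisfies
\[
g^*\bigl(\Fil_DH^{q+1}_m(U)\bigr)\subset\Fil_{g^*D}H^{q+1}_m(U').
\]
\end{cor}

\begin{remk}
We compare these results with earlier work and indicate their limits.
\begin{enumerate}
\item For snc-pairs, functoriality is due to Kato--Leal--Saito \cite[\S4]{KLS} when $q=0$ and
$X$ is of finite type over $\Z$, and to Krishna--Majumder \cite[Cor.~1.4]{KM} for $F$-finite
$\F_p$-schemes. The behaviour of conductors under blow-ups and transversal restrictions is
studied in \cite[\S\S8, 9]{Ka1}, \cite{BN} and \cite{Oo}.
\item For large $D$, part (3) of Theorem~\ref{thm:main} says that the mod $p$ vanishing
cycles are generated by symbols. This was proved by Bloch--Kato \cite{BK} for smooth
families, by Hyodo \cite{Hy} for semistable families, and by Saito--Sato \cite{SS} for
quasi-log smooth families. We need no base ring and no condition on the unit or the exponents
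in a local equation $p=u\prod\pi_i^{e_i}$.
\item Several ideas are borrowed. Descent along cyclic extensions comes from \cite[\S5]{BK},
and the use of a perfectoid tower to prove purity comes from \cite{Ce}. The passage from
liftability of classes to Hilbert's Theorem~90 is familiar from work on the norm residue
theorem (cf.\ \cite{SV}). The multi-indexed filtration on symbols is Kato's (see
\cite[\S4]{SS}), and our use of log blow-ups follows \cite{Ts} and \cite{SS}.
\item In case (M) with $m\ge2$ and $D\ne0$, our complex is described by \eqref{eq:test}; we
do not give a model for it by differential forms. We also do not treat the case in which $U$
itself has mixed characteristic.
\end{enumerate}
\end{remk}

\subsection{Layout of the paper}
In \S\ref{sec:dvf} we collect what we need from Kato's theory and study \eqref{eq:test} over
a discrete valuation field. Case (P) is settled in \S\ref{sec:P} by reduction to monoid
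algebras. In \S\ref{sec:symb} we compute the ramification filtration on symbols in mixed
characteristic. In \S\ref{sec:pur} we show that all classes on an snc-pair are locally sums
of symbols, and deduce Theorem~\ref{thm:purity}. The global statements are proved in
\S\ref{sec:glob}.

\subsection{Notation}
Cohomology is \'etale. We write $D/p$ for the round-down of $\frac1pD$.

A \emph{local pair} is a strictly henselian log regular local ring $R$ whose residue field
$k$ has characteristic $p$. We choose a chart $P\to R$, $a\mapsto\pi^a$, with $P$ sharp, and
let $A$ be the ring obtained by inverting the monomials $\pi^a$. Then
$A^\times=R^\times\times P^{\rm gp}$. The boundary components $E_i$ correspond to the facets
of $P$, and their valuations $v_i$ restrict to primitive linear forms on $P^{\rm gp}$. The
modules $\sO(D)$ are generated by monomials \cite{Ka2}. We call $E_i$ \emph{vertical} if $p$
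vanishes on it. The pair is snc if $P=\N^r$. In that case $\pi^D=\prod\pi_i^{D_i}$ for
$D=\sum D_iE_i$.

For a ring $B$ with marked elements $\pi_1,\dots,\pi_r$, which may be zero, we let
$\omega^\bullet_B$ be the exterior algebra of
$(\Omega^1_B\oplus\bigoplus_lB\dlog\pi_l)/(d\pi_l-\pi_l\dlog\pi_l)_l$.

\section{Kato's filtration for discrete valuation fields}\label{sec:dvf}
\subsection{Recollections}
Let $K$ be a henselian discrete valuation field with valuation $v$, maximal ideal
$\fm=(\pi)$ and residue field $\ff$ of characteristic $p$. Let $\widetilde K$ be the
henselization of $K(T)$ for the Gauss valuation. The maps
$H^{q+1}_m(K)\to H^{q+1}_{m+1}(K)$ are injective \cite{BK}. For $c\in\ff$, let $\psi_c$ be
the unramified character defined by $y^p-y=c$. Kato constructs a homomorphism
\[
\lambda\colon\omega^q_\ff\to H^{q+1}_1(K),\qquad
c\dlog a_1\wedge\dots\wedge\dlog a_q\mapsto\{\psi_c,a_1,\dots,a_q\}.
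\]
The conductor $\sw(\chi)$ of $\chi\in H^{q+1}_m(K)$ is the least $n\ge0$ such that
$\{\chi,1+\pi^{n+1}T\}=0$ over $\widetilde K$. We use the following results. See also
\cite[\S2]{BN} and \cite[\S\S1, 4.2]{Oo} for recent accounts.

\begin{itemize}
\item[(K1)] $\sw(\chi)=0$ if and only if $\chi$ dies in the maximal unramified extension
\cite[Prop.~6.1]{Ka1}.
\item[(K2)] If $\sw(\chi)\le n$ and $n\ge1$, there is a unique
$\rsw_n(\chi)\in\fm^{-n}\otimes\omega^{q+1}_\ff$ with
$\{\chi,1+\pi^nT\}=\lambda(T\pi^n\rsw_n(\chi))$ over $\widetilde K$ \cite[Thm.~5.1]{Ka1}.
Hence $\gamma\mapsto\lambda(T\gamma)$ is injective, $\rsw_n(\chi)=0$ exactly when
$\sw(\chi)<n$, and unramified extensions preserve $\sw$.
\item[(K3)] Let $\operatorname{char}K=p$ and let $a=\sum_lV^l[a_l]\in W_m(K)$ satisfy
$p^{m-1-l}v(a_l)\ge-n$ for all $l$. Then the Artin--Schreier--Witt character of $a$ has
$\sw\le n$, and $\rsw_n=\pm F^{m-1}da$ if $n\ge1$ (\cite[\S3]{Ka1}, \cite[(3.2.4)]{KLS}).
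\item[(K4)] Let $\operatorname{char}K=0$ and let $\zeta\in K$ be a primitive $p$-th root of
unity. Use it to identify all $\Z/p(n)$ with $\F_p$, and put $\theta=v((\zeta-1)^p)$. For
$q\ge1$, the group $H^q(K,\F_p)$ is generated by symbols \cite[Thm.~5.12]{BK}, and its
elements have $\sw\le\theta$. For $0<n\le\theta$, the subgroup of classes with
$\sw\le\theta-n$ is generated by the symbols $\{1+f,a_2,\dots,a_q\}$ with $f\in\fm^n$
\cite[Prop.~4.1]{Ka1}.
\item[(K5)] Let $R$ be an excellent snc local pair with $p\in A^\times$, and let
$\chi\in H^{q+1}_m(A)$ satisfy $\sw_l(\chi)\le n_l$ for all $l$. If $E_i$ is vertical and
$n_i\ge1$, then $\pi_1^{n_1}\cdots\pi_r^{n_r}\rsw_{n_i}(\chi)$, formed at $E_i$, lies in
$\omega^{q+1}_{R/\pi_i}$. This is Kato's integrality theorem \cite[\S7]{Ka1}.
\end{itemize}

\subsection{Two computations with symbols}
Suppose that $a$, $1-a$, $1-b$ and $1-ab$ are units, and put $z=-a(1-b)/(1-a)$. Then
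$1-z=(1-ab)/(1-a)$. Expanding $\{z,1-z\}=0$ gives
\begin{equation}\label{eq:St}
\{1-a,1-b\}=\{1-ab,z\}.
\end{equation}

\begin{lem}\label{lem:test}
Let $f\in\sO_K$. Then $\sw(\chi)\le v(f)$ if and only if the class $\xi=\{\chi,1+fT\}$ over
$\widetilde K$ has conductor zero.
\end{lem}
\begin{proof}
The case $f=0$ is trivial. Otherwise we rescale $T$ so that $f=\pi^n$. If $\sw(\chi)\le n$,
then $\xi$ dies in an unramified extension, by (K1) if $n=0$ and by (K2) if $n\ge1$.

Suppose that $n'=\sw(\chi)>n$ and put $\eta=\pi^{n'}\rsw_{n'}(\chi)\ne0$. Let $T'$ be a
second variable. Applying \eqref{eq:St} to $a=-\pi^nT$ and $b=-\pi^{n'-n}T'$, and then (K2),
we get
\begin{gather*}
\{\xi,1+\pi^{n'-n}T'\}=\{\chi,1-\pi^{n'}TT',z\}=\lambda(T'\gamma),\\
\gamma=-T\eta\wedge\Bigl(n\dlog\pi+\frac{\dlog T}{1+\pi^nT}\Bigr).
\end{gather*}
Since $\eta$ does not involve $dT$, we have $\gamma\ne0$. So $\lambda(T'\gamma)\neq0$ by (K2)
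for $\widetilde K$, and $\sw(\xi)>0$.
\end{proof}

In the situation of (K4), let $0\le n<\theta$, and let $c\in H^q(K,\F_p)$ have
$\sw(c)\le\theta-n$. Its \emph{leading form} at level $n$ is
$\ell(c)=\pm(\zeta-1)^p\rsw_{\theta-n}(c)\in\fm^n\otimes\omega^q_\ff$. The signs, which depend
only on $q$ and $n$, can be chosen so that
\begin{equation}\label{eq:lead}
\begin{aligned}
\ell\{a_1,\dots,a_q\}&=\dlog a_1\wedge\dots\wedge\dlog a_q &&(n=0),\\
\ell\{1+f,a_2,\dots,a_q\}&=d(f\dlog a_2\wedge\dots\wedge\dlog a_q)&&(n>0,\ f\in\fm^n).
\end{aligned}
\end{equation}
Here $d(\pi^n\eta)=\pi^n(d\eta+n\dlog\pi\wedge\eta)$. Indeed, the Kummer class of
$1+(\zeta-1)^pc$ is $\psi_{\bar c}$, which gives the first formula. The second follows from
the same fact and \eqref{eq:St} with $a=-f$ and $b=-\pi^{\theta-n}T$. By (K4), every leading
form is therefore logarithmic if $n=0$ and exact if $n>0$.

\section{Filtered de Rham--Witt complex of log regular schemes}\label{sec:P}
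In this section $(X,E)$ is a log regular pair over $\F_p$. By Popescu's theorem \cite{Po},
the results of \cite{Il} apply to the regular scheme $U$. In particular
$Z_1W_m\Omega^q_U:=F(W_{m+1}\Omega^q_U)$ equals $\Ker(F^{m-1}d)$. The Cartier operator on it
is defined by $CF=\mathsf R$, where $\mathsf R$ is the restriction, and $1-C$ gives a
resolution of $W_m\Omega^q_{U,\log}$ (cf.\ \cite[\S\S6, 7]{KM}). As $j$ is affine,
\begin{equation}\label{eq:Rj}
Rj_*W_m\Omega^q_{U,\log}\simeq
\bigl[j_*Z_1W_m\Omega^q_U\xrightarrow{1-C}j_*W_m\Omega^q_U\bigr].
\end{equation}

\subsection{Definition and goodness}
We use the definition of \cite[\S3]{KM}, which makes sense for any Weil divisor
$D=\sum n_iE_i$. Let $\Fil_DW_m\sO_U$ consist of the vectors $\sum_lV^l[a_l]$ with
$a_l^{p^{m-1-l}}\in\sO_X(D)$. It is a $W_m\sO_X$-module, being cut out by Brylinski's
filtrations at the generic points of $E$. Let $W_m\Omega^\bullet(\log)$ be the subalgebra of
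$j_*W_m\Omega^\bullet_U$ generated by the image of $W_m\Omega^\bullet_X$ and by
$\dlog[j_*\sO_U^\times]$. Put
\[
\Fil_DW_m\Omega^q_U=\Fil_DW_m\sO_U\cdot W_m\Omega^q(\log)
+d(\Fil_DW_m\sO_U)\cdot W_m\Omega^{q-1}(\log),
\]
and let $Z_1\Fil_DW_m\Omega^q_U$ be its intersection with $j_*Z_1W_m\Omega^q_U$.

\begin{prop}\label{prop:good}
We have the following.
\begin{enumerate}
\item The filtration is multiplicative and is preserved by $d$, $F$ and $V$. The map
$\mathsf R$ sends $\Fil_DW_{m+1}\Omega^q_U$ onto $\Fil_{D/p}W_m\Omega^q_U$, with kernel
$V^m\Fil_D\Omega^q_U+dV^m\Fil_D\Omega^{q-1}_U$.
\item $Z_1\Fil_DW_m\Omega^q_U=F(\Fil_DW_{m+1}\Omega^q_U)$. Hence $C$ maps this sheaf into
$\Fil_{D/p}W_m\Omega^q_U$.
\item $F^{m-1}d(\Fil_DW_m\Omega^q_U)=F^{m-1}d(j_*W_m\Omega^q_U)\cap\Fil_D\Omega^{q+1}_U$.
\item Modulo exact forms, $\Fil_DW_m\Omega^q_U$ is additively generated by the forms
$a\dlog[b_1]\cdots\dlog[b_q]$ with $a\in\Fil_DW_m\sO_U$ and $b_l\in j_*\sO_U^\times$.
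\item $\Omega^q(\log)$ is flat over $\sO_X$, and
$\Fil_D\Omega^q_U=\sO_X(D)\otimes\Omega^q(\log)$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1:} Let $X=\Spec B$ with $B=\F_p[P\oplus\Z^s]$, and put
$L=P^{\rm gp}\oplus\Z^s$. By \cite[I, \S2]{Il}, the complex $W_m\Omega^\bullet_{\F_p[L]}$ is
graded by weights $a\in p^{1-m}L$. If $l\ge0$ is minimal with $p^la\in L$, the part of weight
$a$ is spanned by the products of $V^l[\pi^{p^la}]$ and $dV^l[\pi^{p^la}]$ with logarithmic
differentials of monomials. Weights add under products, $d$ and $\mathsf R$ preserve them, $F$
multiplies them by $p$, and $V$ divides them by $p$.

We claim that $\Fil_DW_m\Omega^q_U$ is the sum of the parts whose weight satisfies
\begin{equation}\label{eq:wt}
v_i(p^{m-1}a)\ge-n_i\quad\text{for all }i.
\end{equation}
For $q=0$, this sum lies in $\Fil_DW_m\sO_U$. Both have the graded pieces $\sO(D/p^l)$,
$0\le l<m$, for the $V$-filtration, so they agree. For general $q$, one inclusion follows
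from the spanning set above. The other holds because every $v_i$ is non-negative on the
weights of $W_m\Omega^\bullet(\log)$.

So the filtration is split by projections onto sets of weights. These projections commute
with $d$, $F$ and $V$. They also commute with $\mathsf R$, if $D$ is replaced by $D/p$ in the
target. Thus (1)--(3) follow by projecting the corresponding unfiltered statements. Items (4)
and (5) are read off from the spanning set.

\textbf{Step 2:} Let $B\to B'$ be \'etale. Then $W_N(B)\to W_N(B')$ is \'etale, it forms
cocartesian squares with restriction and with Frobenius, and
$W_m\Omega^q_{B'}=W_m\Omega^q_B\otimes W_m(B')$ \cite[0.1.5.8, I.1.14]{Il}. Comparing
$V$-graded pieces shows that $\Fil_DW_m\sO_U$ commutes with this base change. By the Leibniz
rule, so does $\Fil_DW_m\Omega^q_U$, and multiplicativity follows. The other assertions
concern images, kernels and intersections for maps which are linear, once source and target
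are viewed as $W_N(B)$-modules through suitable powers of Frobenius. (For $d$, use
$dF^m=p^mF^md$.) They are preserved by flat base change. The proposition therefore holds
locally on every smooth $\F_p[P]$-scheme, with $D$ pulled back from $\Spec\F_p[P]$.

\textbf{Step 3:} Let $R$ be any local pair over $\F_p$. The map $\F_p[P]\to R$ is flat, and
its fibre over the origin is regular \cite[\S\S3, 6]{Ka2}. It is thus formally smooth at the
closed point. Since $\F_p[P]$ is excellent, the map is regular \cite{An}. By \cite{Po}, $R$
is a filtered colimit of smooth $\F_p[P]$-algebras. All the groups in the proposition commute
with this colimit, and so Step~2 gives the assertions on stalks.
\end{proof}

\subsection{Comparison with Kato's filtration}
Let $R$ be a local pair over $\F_p$. By \eqref{eq:Rj}, there is a surjection
$\delta\colon W_m\Omega^q_A\to H^{q+1}_m(A)$ whose kernel is the image of $1-C$. We write
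$\Fil_D$ for $\Fil_DW_m\Omega^q_A$.

\begin{prop}\label{prop:P}
Let $D=\sum n_iE_i\ge0$.
\begin{enumerate}
\item If $\eta\in Z_1W_m\Omega^q_A$ and $(1-C)\eta\in\Fil_D$, then $\eta\in\Fil_D$.
\item $\delta(\Fil_D)=\{\chi\mid\sw_i(\chi)\le n_i\text{ for all }i\}$.
\item $\delta(\Fil_0)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), choose $D'\ge D$ with $\eta\in\Fil_{D'}$. By Proposition~\ref{prop:good}(2),
$\eta=(1-C)\eta+C\eta$ lies in $\Fil_{\max(D,D'/p)}$. Repeating this brings $D'$ down to $D$.

The map $\delta$ kills exact forms, because $Cd=dV\mathsf R$ shows that $C$ is nilpotent on
them. It also commutes with multiplication by symbols. As $R$ is strictly henselian,
$\delta(W_m(R))=0$, and (3) follows from Proposition~\ref{prop:good}(4). The same item and
(K3) show the following. If $D'=\sum n_i'E_i\ge0$ and $\eta\in\Fil_{D'}$, then
$\sw_i(\delta\eta)\le n'_i$, and $\rsw_{n'_i}(\delta\eta)=\pm F^{m-1}d\eta$ when $n_i'\ge1$.
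This gives one inclusion in (2).

For the other, let $\sw_i(\chi)\le n_i$ for all $i$. Write $\chi=\delta\eta$ with
$\eta\in\Fil_{D'}$, where $D'\ge D$ is chosen minimal. Suppose that $n'_i>n_i$ for some $i$.
Then the class of $F^{m-1}d\eta$ in $\sO(D')/\sO(D'-E_i)\otimes\Omega^{q+1}(\log)$ vanishes
at the generic point of $E_i$. The first factor embeds in its localization at that point and
the second is flat, so the class is zero. By Proposition~\ref{prop:good}(3), we can write
$\eta=\eta_1+\eta_2$ with $\eta_1\in\Fil_{D'-E_i}$ and $\eta_2\in Z_1\Fil_{D'}$. Then
$\chi=\delta(\eta_1+C\eta_2)$, and $C\eta_2\in\Fil_{D'/p}\subset\Fil_{D'-E_i}$. This
contradicts minimality.
\end{proof}

\section{Symbols in mixed characteristic}\label{sec:symb}
Let $R$ be a local pair such that $p\in A^\times$ and $R$ contains a primitive $p$-th root of
unity $\zeta$. Put $\Theta=\mathrm{div}((\zeta-1)^p)$ and $H^q=H^q(A,\F_p)$, where $q\ge1$.
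Let $\sU^0\subset H^q$ be the subgroup generated by symbols. For $0<D\le\Theta$, let $\sU^D$
be generated by the symbols $\{1+f,a_2,\dots,a_q\}$ with $f\in\sO(-D)$. For
$0\le D\le\Theta$, put
\[
\sV^D=\{c\in H^q\mid\sw_i(c)\le\Theta_i-D_i\ \text{for all vertical }E_i\}.
\]
By (K4), $\sU^D\subset\sV^D$ and $\sV^0=H^q$. Also $\sU^\Theta=0$, since $1+(\zeta-1)^pR$
consists of $p$-th powers. If $D+E_i\le\Theta$, the leading form $\ell_i$ along $E_i$ at
level $D_i$ is a homomorphism on $\sV^D$ with kernel $\sV^{D+E_i}$.

We call such a pair \emph{standard} if $R$ is complete and $[k:k^p]<\infty$. In the rest of
this section $R$ is standard and snc. Complete $\pi_1,\dots,\pi_r$ by $t_1,\dots,t_s$ to a
regular system of parameters. By \emph{coordinates} $y_1,\dots,y_N$ we mean the list formed
by the $\pi_l$, the $1+t_l$, and lifts of a $p$-basis of $k$. If $E_i$ is vertical, the $y_l$
with $l\ne i$ form a $p$-basis of $R/\pi_i$, and all the $\dlog y_l$ form a basis of
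$\omega^1_{R/\pi_i}$.

\subsection{Reduced divisors}
Let $B$ be a local ring with marked non-units $\pi_1,\dots,\pi_r$. Write the elements of
$L=B^\times\times\Z^r$ formally as $u\pi^n$. Let $\sK(B)$ be the tensor algebra of $L/p$
modulo the relations $\{a,-a\}$ for $a\in L$, and $\{a,1-a\}$ for $a=u\pi^n$ with $n\in\N^r$
and $1-a\in B^\times$. This construction is functorial for local homomorphisms which send
each $\pi_l$ either to $\pi_l$ or to $0$, where we let them act as the identity on $\Z^r$.
Indeed, a relation of the second kind is then either preserved or acquires the entry $1$.

For $D>0$, let $I^D\subset\sK(B)$ be the ideal generated by $1+\pi^DB$. The latter group is
generated by the elements $1-u\pi^D$ with $u\in B^\times$, because
$1+\pi^Dg=(1+\pi^D)\bigl(1+\pi^D\frac{g-1}{1+\pi^D}\bigr)$. Hence \eqref{eq:St} gives
\begin{equation}\label{eq:prod}
I^D\cdot I^{D'}\subset I^{D+D'}.
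\end{equation}

\begin{lem}\label{lem:top}
Let $B$ be a strictly henselian $F$-finite regular local $\F_p$-algebra. Suppose that the
non-zero $\pi_l$ form part of a regular system of parameters. Then $\dlog$ identifies
$\sK_q(B)$ with the group of closed forms in $\omega^q_B$ fixed by $C$.
\end{lem}
\begin{proof}
For $r=0$ this is the Bloch--Gabber--Kato theorem for regular local rings
\cite[Thm.~5.1]{Mo}. In general, filter $\sK_q(B)$ by the number of entries equal to some
$\pi_l$, and $\omega^q_B$ by the number of factors $\dlog\pi_l$. Put $B_J=B/(\pi_l:l\in J)$.
The $n$-th graded piece of $\omega^q_B$ is $\bigoplus_{|J|=n}\Omega^{q-n}_{B_J}$, compatibly
with $d$ and $C$.

Since $\{\pi_l,\pi_l\}=\{-1,\pi_l\}$, the $n$-th graded piece of $\sK_q(B)$ is a quotient of
$\bigoplus_{|J|=n}K^M_{q-n}(B)/p$. The kernel of $K^M_*(B)\to K^M_*(B_J)$ is the ideal
generated by the $1-u\pi_l$ with $l\in J$, and $\{1-u\pi_l,\pi_l\}=-\{1-u\pi_l,u\}$. So this
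graded piece is a quotient of $\bigoplus_{|J|=n}K^M_{q-n}(B_J)/p$. By the case $r=0$ for the
rings $B_J$, it maps isomorphically onto the closed $C$-fixed forms in
$\bigoplus\Omega^{q-n}_{B_J}$. Injectivity and surjectivity follow by induction on $n$.
\end{proof}

\begin{lem}\label{lem:red}
Let $0<G\le\Theta$ be reduced. Then $\sU^0\cap\sV^G=\sU^G$ and $H^q=\sU^0+\sV^G$.
\end{lem}
\begin{proof}
Put $B=R/\pi^G$. The symbol map induces a surjection $\sK_q(B)\to\sU^0/\sU^G$. The ring $B$
is complete of characteristic $p$, so $B\cong k[[\pi,t]]/(\pi^G)$. For $E_i\le G$, the
substitution $\pi_i\mapsto0$ therefore gives a section $R/\pi_i\to B$ and an idempotent
endomorphism $\epsilon_i$ of $B$, hence of $\sK(B)$.

The ring endomorphism $\epsilon_i$ is the identity modulo $I^{E_i}$. If $D>0$ does not
contain $E_i$, then $(1-\epsilon_i)I^D\subset I^{D+E_i}$. To see this, take $a\in1+\pi^DB$
and $w\in\sK(B)$, and write
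\[
(1-\epsilon_i)(\{a\}w)=\{a/\epsilon_ia\}w+\{\epsilon_ia\}(w-\epsilon_iw).
\]
Here $a/\epsilon_ia\in1+\pi^{D+E_i}B$, and \eqref{eq:prod} applies to the second term. It
follows that $\prod_{E_i\le G}(1-\epsilon_i)$ takes values in $I^G=0$.

Now let $c\in\sU^0\cap\sV^G$ be represented by $w\in\sK_q(B)$. By \eqref{eq:lead} and
Lemma~\ref{lem:top}, $w$ vanishes in $\sK_q(R/\pi_i)$ for every $E_i\le G$. Thus all
$\epsilon_iw$ vanish, and $w=\prod(1-\epsilon_i)w=0$. This proves the first assertion.

For the second, write $G=D+E_i$. By induction we may assume that the given class $c$ lies in
$\sV^D$. By (K5), $\ell_i(c)$ lies in $\pi^D\omega^q_{R/\pi_i}$. It is generically
logarithmic, hence closed and fixed by $C$. So $\ell_i(c)=\dlog w$ with
$w\in\sK_q(R/\pi_i)$. For $E_l\le D$, the form $\dlog w$ vanishes modulo $\pi_l$, and so $w$
vanishes in $\sK_q(R/(\pi_i,\pi_l))$ by Lemma~\ref{lem:top}. The composite
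$R/\pi_i\to B\to R/\pi_l$ factors through $R/(\pi_i,\pi_l)$. Hence the image of $w$ in
$\sK_q(B)$ defines a class $c'\in\sU^0\cap\sV^D$ with $\ell_i(c')=\ell_i(c)$, and
$c-c'\in\sV^G$.
\end{proof}

\subsection{Higher multiplicities}
The injectivity in the next lemma is a variant of Kato's computation in \cite[\S4]{SS}.

\begin{lem}\label{lem:add}
If $E_i\le D$ and $D+E_i\le\Theta$, then $\sU^D/\sU^{D+E_i}\to\sV^D/\sV^{D+E_i}$ is
bijective.
\end{lem}
\begin{proof}
Let $\Lambda^\bullet$ be the exterior $\F_p$-algebra on the $\dlog y_l$, and put
$M=\pi^DR/\pi^{D+E_i}R$. The complex $\pi^D\otimes\omega^\bullet_{R/\pi_i}$ is
$M\otimes\Lambda^\bullet$. Over $(R/\pi_i)^p$, the module $M$ has the basis
$y^\beta=\pi^Dy^\alpha$ with $0\le\alpha_l<p$ and $\alpha_i=0$. On the summand of $y^\beta$,
the differential is multiplication by $\dlog y^\beta\in\Lambda^1$. This has two consequences.
\begin{itemize}
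\item[(a)] The exact forms are a direct summand. So a form which is exact at the generic
point of $E_i$ is exact.
\item[(b)] The closed forms are generated by the forms $f\dlog f\wedge\eta$ with
$f\in\pi^DR\cap A^\times$, and the forms $g^p\eta$ with $g\in R$ and $g^p\in\pi^DR$. Here
$\eta\in\Lambda^\bullet$.
\end{itemize}
In (b) we used that every element of $R$ is a sum of two units.

Since $2D\ge D+E_i$, the rule
$f\dlog y_{l_2}\wedge\dots\wedge\dlog y_{l_q}\mapsto\{1+f,y_{l_2},\dots,y_{l_q}\}$, for
$l_2<\dots<l_q$, defines a homomorphism
$\rho\colon M\otimes\Lambda^{q-1}\to\sU^D/\sU^{D+E_i}$. We claim that
\begin{equation}\label{eq:rho}
\rho(f\dlog a_2\wedge\dots\wedge\dlog a_q)=\{1+f,a_2,\dots,a_q\}\qquad(a_l\in A^\times).
\end{equation}
Consider $q=2$. By additivity, we may take $a\in R^\times$ and $f=ga$ with
$g\in\pi^DR^\times$. Write $a\equiv\sum_n b_n$ modulo $\pi_i$, with $b_n=u_n^py^{\alpha(n)}$
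and $u_n\in R^\times$. Modulo $\sU^{D+E_i}$, the Steinberg relation gives
\begin{align*}
\{1+ga,a\}&=-\{1+ga,-g\}=-\sum_n\{1+gb_n,-g\}\\
&=\sum_n\{1+gb_n,y^{\alpha(n)}\}=\rho(g\,da).
\end{align*}
In particular $\{1+f,-1\}$, and hence $\{1+f,y_l,y_l\}$, vanishes modulo $\sU^{D+E_i}$. The
general case of \eqref{eq:rho} follows by treating one entry at a time.

Thus $\rho$ is surjective, and $\ell_i\circ\rho=d$ by \eqref{eq:lead}. The map $\rho$ kills
the forms of the first kind in (b), because $\{1+f,f\}=\{1+f,-1\}$. For the second kind, note
that
\[
v_l(pg)\ge D_l+\tfrac{p-1}{p}(\Theta_l-D_l)\quad\text{for all }l.
\]
So $pg\in\pi^{D+E_i}R$, and $1+g^p\equiv(1+g)^p$ modulo $\pi^{D+E_i}$. Hence $\rho$ kills all
closed forms, which proves injectivity. Finally, if $c\in\sV^D$, then $\ell_i(c)$ lies in
$M\otimes\Lambda^q$ by (K5) and is generically exact. By (a), it lies in the image of
$\ell_i\circ\rho$. This proves surjectivity.
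\end{proof}

Starting from $D_{\rm red}$, respectively $\Theta_{\rm red}$, and adding one component at a
time, we obtain the following from Lemmas~\ref{lem:red} and~\ref{lem:add}.

\begin{cor}\label{cor:symb}
For a standard snc pair, $\sU^0\cap\sV^D=\sU^D$ for all $0\le D\le\Theta$, and
$H^q=\sU^0+\sV^\Theta$.
\end{cor}

\section{Purity in mixed characteristic}\label{sec:pur}
It remains to show that there are no classes other than sums of symbols. The goal of this
section is the following result.

\begin{thm}\label{thm:local}
Let $R$ be an excellent local pair with $p\in A^\times$ and $\zeta\in R$. Then
$\sV^\Theta=0$. If the pair is snc, then $\sV^D=\sU^D$ for all $0\le D\le\Theta$.
\end{thm}

\subsection{Reduction to standard pairs}
\begin{lem}\label{lem:approx}
If Theorem~\ref{thm:local} holds for all standard pairs with monoid $P$, then it holds for
all excellent pairs with monoid $P$.
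\end{lem}
\begin{proof}
Both assertions have the form $\sV^D=\sU^D$. Let $c\in\sV^D$.

Suppose first that the theorem holds for $\widehat R$. Then $c$ becomes a finite sum of
symbols of the required shape over $\widehat R\otimes_RA$. By excellence and \cite{Po},
$\widehat R$ is a filtered colimit of smooth $R$-algebras, and the equality holds over one of
them. This algebra has a $k$-point, hence an $R$-point. Pulling back along it gives
$c\in\sU^D$.

So let $R$ be complete, with $k$ arbitrary. Since $p\in A^\times$, the structure theorem
\cite[Thm.~3.2]{Ka2} gives
\begin{equation}\label{eq:str}
R\cong W[[Q]]/(p-u\pi^e),\qquad Q=P\oplus\N^s,
\end{equation}
where $W$ is a Cohen ring of $k$, $u$ is a unit and $0\ne e\in P$. The map
$\Z_{(p)}[P]\to W[[Q]]$ is regular. Write $W[[Q]]$ as a filtered colimit of smooth
$\Z_{(p)}[P]$-algebras $B_\alpha$ containing $u$ as a unit. Let $R_\alpha$ be the strict
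henselization of $B_\alpha/(p-u\pi^e)$ at the point $\Spec k$. Then $R=\varinjlim R_\alpha$.
The closed stratum of $R_\alpha$ is the fibre over $p$ of the closed stratum of $B_\alpha$,
so $R_\alpha$ is log regular with monoid $P$. It is excellent with $F$-finite residue field,
and it contains $\zeta$ for large $\alpha$. By the first paragraph, the theorem holds for
$R_\alpha$.

The class $c$ comes from some $R_\alpha$. Let $\mathfrak p$ be the generic point of a vertical
$E_i$ and $\mathfrak p_\alpha$ its image in $\Spec R_\alpha$. By (K4), the bound on
$\sw_i(c)$ is expressed by an equality between $c$ and a finite sum of symbols over the
fraction field of $R^{\rm sh}_{\mathfrak p}$. For large $\alpha$, this equality already holds
over $R^{\rm sh}_{\alpha,\mathfrak p_\alpha}$ with the monomials inverted. It then holds at
the generic point of the $i$-th boundary component of $R_\alpha$, which specializes to
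$\mathfrak p_\alpha$. So $c$ comes from $\sV^D=\sU^D$ of some $R_\alpha$.
\end{proof}

\subsection{Descent along a cyclic extension}
\begin{lem}\label{lem:cyc}
Let $A$ be a $\Z[1/p,\zeta]$-algebra, let $y\in A^\times$ and put $A'=A[y^{1/p}]$. Suppose
that $H^n(A,\F_p)$ and $H^n(A',\F_p)$ are generated by symbols for some $n\ge1$. Then the
kernel of $H^{n+1}(A,\F_p)\to H^{n+1}(A',\F_p)$ is contained in $\{y\}\cup H^n(A,\F_p)$.
\end{lem}
\begin{proof}
We use continuous \'etale cohomology \cite{Ja} with coefficients in $\mathbb T=\Z_p(n)$.
Symbols lift to $\mathbb T$, so $H^n(-,\mathbb T)\to H^n(-,\F_p)$ is surjective for $A$ and
for $A'$. In particular $H^{n+1}(A,\mathbb T)$ has no $p$-torsion.

Let $\Gamma=\langle\sigma\rangle$ be the Galois group and $J\subset\Z_p[\Gamma]$ the
augmentation ideal. We view $\Gamma$-modules as sheaves on $\Spec A$, so that $\Z_p[\Gamma]$
computes the cohomology of $A'$. Consider the exact sequences
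\[
0\to\Z_p\xrightarrow{\res}\Z_p[\Gamma]\xrightarrow{\sigma-1}J\to0,\qquad
0\to J\to\Z_p[\Gamma]\xrightarrow{\rm tr}\Z_p\to0.
\]
They remain exact modulo $p$. Let $\partial_1$ and $\partial_2$ be their boundary maps. The
kernel of $\res$ on $H^{n+1}(A,\mathbb T)$ is killed by $p$, hence is zero. So
$H^n(A',\mathbb T)\to H^n(A,J\otimes\mathbb T)$ is surjective. The second sequence then shows
that $\Ker({\rm tr})=\operatorname{Im}(\sigma-1)$ on $H^n(A',\mathbb T)$.

Let $w\in H^n(A',\F_p)$ have trace zero, and lift it to $\tilde w\in H^n(A',\mathbb T)$. Then
${\rm tr}(\tilde w)=pb={\rm tr}(\res\,b)$ for some $b\in H^n(A,\mathbb T)$. Applying the
previous paragraph to $\tilde w-\res\,b$, we find
\begin{equation}\label{eq:H90}
w\in(\sigma-1)H^n(A',\F_p)+\res\,H^n(A,\F_p).
\end{equation}

Now let $c\in H^{n+1}(A,\F_p)$ die over $A'$. Then $c=\partial_1h$ with $h\in H^n(A,J/p)$.
Modulo $p$, the map $\res$ factors through a map $\iota\colon\F_p\to J/p$. Apply
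\eqref{eq:H90} to the image of $h$ in $H^n(A',\F_p)$. After changing $h$ by an element of
$\Ker\partial_1$, we get $h=\iota b_1+\partial_2b_2$ with $b_1\in H^n(A,\F_p)$ and
$b_2\in H^{n-1}(A,\F_p)$. The maps $\partial_1\iota$ and $\partial_1\partial_2$ are cup
products with classes inflated from $H^1(\Gamma,\F_p)$ and $H^2(\Gamma,\F_p)$. The first
group is spanned by a character, which inflates to $\{y\}$. The second is spanned by its
Bockstein, which inflates to $\pm\{y,\zeta\}$. Hence $c\in\{y\}\cup H^n(A,\F_p)$.
\end{proof}

\subsection{The case of snc-pairs}
By Lemma~\ref{lem:approx} and Corollary~\ref{cor:symb}, Theorem~\ref{thm:local} for snc-pairs
follows from the next statement.

\begin{prop}\label{prop:gen}
For a standard snc pair, $H^q$ is generated by symbols.
\end{prop}
\begin{proof}
We use induction on $q$, for all standard snc pairs at once. The case $q=1$ holds because $A$
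is factorial. Let $q\ge2$, and assume first that all $E_i$ are vertical, so that $A=R[1/p]$.

Let $R'$ be obtained from $R$ by adjoining a $p$-th root $y'$ of a coordinate $y_l$. Then
$R'$ is again a standard snc pair, and replacing $y_l$ by $y'$ gives coordinates for it.
Indeed, $R'$ is local and finite free over $R$. If $y_l$ is $\pi_l$ or $1+t$, then $y'$ or
$y'-1$ can replace $\pi_l$ or $t$ among the generators of the maximal ideal. In the remaining
case, $R'/\fm_RR'$ is a field. Running cyclically through the coordinates, we obtain a tower
$R=R_0\subset R_1\subset\cdots$ of such extensions.

The union $R_\infty$ is normal and henselian along $p$. It contains an element $\varpi$ such
that $\varpi^p$ is a unit multiple of $p$. The Frobenius map
$R_\infty/\varpi\to R_\infty/p$ is injective by normality. It is surjective because $R_n/p$
is generated by its coordinates over its $p$-th powers. So the $p$-adic completion
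$\widehat R_\infty$ is perfectoid \cite[Lem.~3.10]{BMS}. For such a ring,
$H^q(\widehat R_\infty[1/p],\F_p)=0$ for $q\ge2$ \cite[Thm.~4.10]{Ce}. By the
Fujiwara--Gabber theorem \cite[Thm.~6.11]{BM}, completing a $p$-henselian ring does not
change the cohomology of its generic fibre. Thus
\[
\varinjlim_nH^q(R_n[1/p],\F_p)=H^q(R_\infty[1/p],\F_p)=0.
\]

Let $c\in\sV^\Theta$, and let $c_n$ be its restriction to $R_n[1/p]$. By (K1), each $c_n$
lies in $\sV^\Theta$. Suppose that $c_{n+1}=0$. By Lemma~\ref{lem:cyc} and the induction
hypothesis, $c_n$ is a sum of symbols. Then $c_n\in\sU^0\cap\sV^\Theta=0$ by
Corollary~\ref{cor:symb}. Since $c_n=0$ for large $n$, we get $c=0$. Hence
$H^q=\sU^0+\sV^\Theta=\sU^0$.

In general we use a second induction, on the number of non-vertical components. Let $E_r$ be
one of them and put $A_0=R[1/\pi_1\cdots\pi_{r-1}]$. Then $R/\pi_r$ is a standard snc pair.
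Absolute purity \cite{Fu} gives an exact sequence
\[
H^q(A_0,\F_p)\to H^q(A,\F_p)\to H^{q-1}(A_0/\pi_r,\F_p).
\]
The outer groups are generated by symbols, and $\{\pi_r,a_2,\dots,a_q\}$ maps to
$\pm\{\bar a_2,\dots,\bar a_q\}$. So the middle group is generated by symbols too.
\end{proof}

\subsection{The case of log regular pairs}
To finish the proof of Theorem~\ref{thm:local}, we must show that $\sV^\Theta=0$ for a
standard pair $R$ with arbitrary $P$. Write $R$ as in \eqref{eq:str}, and choose a regular
subdivision of the cone dual to $P$. Let
\[
X'\to\Spec R\qquad\text{and}\qquad\widetilde X\to\Spec k[[Q]]
\]
be the base changes of the resulting toric modification. Both are proper, both sources are
snc-pairs \cite[\S10]{Ka2}, and $\Spec A$ is the complement of the boundary in $X'$. The
scheme $X'\otimes\F_p$ is the closed subscheme $\pi^e=0$ of $\widetilde X$. Let $Y$ be its
reduction, and let $\Psi^q$ be the restriction to $Y$ of the $q$-th direct image of $\F_p$
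under $\Spec A\to X'$. Proper base change gives a spectral sequence
\begin{equation}\label{eq:ss}
H^a(Y,\Psi^b)\Longrightarrow H^{a+b}(A,\F_p).
\end{equation}

\textbf{Step 1:} We filter $\Psi^q$. Let $\Theta'$ be the pull-back of $\Theta$ to $X'$. For
$0\le t<1$, put $D_t=\lceil t\Theta'\rceil$ and $D_{t+}=\lceil(t+\varepsilon)\Theta'\rceil$
with $\varepsilon>0$ small. Then $D_{t+}-D_t$ is reduced, and
$\sM_t=\sO(-D_t)/\sO(-D_{t+})$ is a line bundle on it. It is trivialized by monomials, so it
is the same whether formed on $X'$ or on $\widetilde X$.

Let $y_1,\dots,y_N$ consist of a basis of $P^{\rm gp}$, the elements $1+t_l$ for the
generators $t_l$ of $\N^s$, and a $p$-basis of $k$. Let $\Lambda^\bullet$ be the exterior
$\F_p$-algebra on the $\dlog y_l$. Then $\sO_{\widetilde X}\otimes\Lambda^\bullet$ is the log
de Rham complex of $\widetilde X$, and $\sM_t\otimes\Lambda^\bullet$ is a subquotient of it.

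We apply the snc case of Theorem~\ref{thm:local} to the stalks of $X'$. The sheaves
$\sV^{D_t}=\sU^{D_t}$ form a finite filtration of $\Psi^q$ ending with $0$. By
\eqref{eq:lead}, the leading forms embed its graded piece $\sG_t=\sV^{D_t}/\sV^{D_{t+}}$ in
$\sM_t\otimes\Lambda^q$. For $t>0$ the image is the sheaf of exact forms. For $t=0$ it is the
sheaf generated by the $\dlog$ of symbols. (For $q=0$ we put $\sG_0=\Psi^0=\F_p$.)

\textbf{Step 2:} We show that each $\sG_t$ is acyclic. Let $\theta\in P$ define $\Theta$. On
the toric variety, the weight $a$ part of the cohomology of $\sO(-D_t)$ is the shifted
reduced cohomology of the set of $v$ in the cone with $v(a-t\theta)<0$ (cf.\
\cite[\S\S9.1, 9.3]{CLS}). This set is convex. By flat base change, $\sO(-D_t)$ is therefore
acyclic on $\widetilde X$, and its sections form the divisorial ideal
$\mathfrak a_t\subset k[[Q]]$ of $\lceil t\Theta\rceil$. Hence $\sM_t$ is acyclic, and
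\begin{equation}\label{eq:H0}
H^0(Y,\sM_t)=\mathfrak a_t/\mathfrak a_{t+}.
\end{equation}

The derivations $\partial_l$ dual to the $\dlog y_l$ commute and satisfy
$\partial_l^p=\partial_l$. So $\sM_t$ is the direct sum of simultaneous eigensheaves
$\sM_{t,\beta}$, $\beta\in\Lambda^1$, and $d=\beta\wedge-$ on
$\sM_{t,\beta}\otimes\Lambda^\bullet$. The sheaves of exact and of closed forms are thus
finite sums of direct summands of $\sM_t$, and they are acyclic. This settles the case $t>0$.

For $t=0$, let $\mathcal Z$ be the sheaf of closed forms in $\sM_0\otimes\Lambda^q$. By the
eigensheaf decomposition, its sections lift locally to closed forms on $\widetilde X$. The
operator $C$ descends to $\mathcal Z$, since the ideal $\mathcal J$ of $Y$ is radical. We
claim that
\[
0\to\sG_0\to\mathcal Z\xrightarrow{1-C}\sM_0\otimes\Lambda^q\to0
\]
is exact. For $\eta\in\Lambda^q$ we have $(1-C)(g^p\eta)=(g^p-g)\eta$. So $1-C$ is surjective
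on stalks. It is also surjective on global sections, since $H^0(Y,\sM_0)$ is strictly
henselian. Next, lift a germ of $\Ker(1-C)$ to a closed form $\alpha$ on $\widetilde X$. Then
$(1-C)\alpha\in\mathcal J\otimes\Lambda^q$. By Hensel's lemma, we can correct $\alpha$ by
forms $g^p\eta$ with $g\in\mathcal J$ so that it becomes fixed by $C$. It is then the $\dlog$
of a sum of symbols, by Lemma~\ref{lem:top}. This proves the claim, and $\sG_0$ is acyclic.

\textbf{Step 3:} By Step 2 and \eqref{eq:ss}, $H^q=H^0(Y,\Psi^q)$. Let $c\in\sV^\Theta$, and
suppose that $c$ is a section of $\sV^{D_t}$. Its image in $\sG_t$ belongs to
$(\mathfrak a_t/\mathfrak a_{t+})\otimes\Lambda^q$ by \eqref{eq:H0}. It vanishes at the
generic point of each vertical $E_i\subset\Spec R$ by (K1). As $\mathfrak a_{t+}$ is
divisorial, this image is zero. Induction along the filtration gives $c=0$. The proof of
Theorem~\ref{thm:local} is complete.\qed

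\subsection{Proof of Theorem~\ref{thm:purity}}
Case (P) follows from Proposition~\ref{prop:P}(2) and (3). In case (M), the local pair
$R=\sO^{\rm sh}_{X,\bar x}$ is excellent. Let $\chi\in H^{q+1}_m(A)$ have all conductors
zero.

Suppose that $m=1$. The ring $R'=R\otimes_{\Z[P]}\Z[\frac1{p-1}P]$ is an excellent local
pair. It contains a $(p-1)$-th root of $-p$ and is henselian, so it contains $\zeta$. By (K1)
and Theorem~\ref{thm:local}, $\chi$ dies over $R'\otimes_RA$. This algebra is finite \'etale
of degree prime to $p$ over $A$, so $\chi=0$.

For $m>1$, use the sequence $0\to\Z/p(q)\to\Z/p^m(q)\to\Z/p^{m-1}(q)\to0$. By induction, the
image of $\chi$ in $H^{q+1}_{m-1}(A)$ is zero, so $\chi$ comes from some
$\chi_1\in H^{q+1}_1(A)$. Over a henselian discrete valuation field, the map
$H^{q+1}_1\to H^{q+1}_m$ is injective. By (K1), the conductors of $\chi_1$ therefore vanish.
Hence $\chi_1=0$.\qed

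\section{The global Kato filtration}\label{sec:glob}
Let $(X,E)$ be admissible and $D=\sum n_iE_i\ge0$.

\begin{prop}\label{prop:sheaf}
A local section $\chi$ of $\sH^{q+1}_m$ lies in $\Fil_D\sH^{q+1}_m$ if and only if, for each
$i$, its Swan conductor is at most $n_i$ at every point above the generic point of $E_i$.
\end{prop}
\begin{proof}
Suppose that $\chi$ satisfies \eqref{eq:test}. Take for $\bar x$ a geometric generic point of
a vertical $E_i$, and for $f$ a generator of $\sO(-D)_{\bar x}$. Then $\{\chi,1+fT\}$ dies in
an unramified extension of the Gauss valuation. Lemma~\ref{lem:test} gives
$\sw_i(\chi)\le n_i$.

Conversely, assume these bounds, and let $\bar x$ and $f$ be arbitrary. The pair
$(\mathbb A^1_X,\mathbb A^1_E)$ is admissible. The valuations attached to the branches of its
boundary at $(\bar x,0)$ are unramified over the Gauss extensions of the $v_i$. Since
$v_i(f)\ge n_i$, Lemma~\ref{lem:test} shows that $\{\chi,1+fT\}$ has conductor zero along all
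of them. It vanishes by Theorem~\ref{thm:purity}, applied with $q+1$ in place of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The triangle defining $\Z/p^m(q)_{X|D}$ gives an exact sequence
\[
0\to\mathbb H^{q+1}\bigl(X,\Z/p^m(q)_{X|D}\bigr)\to H^{q+1}_m(U)\to
H^0\bigl(X,\sH^{q+1}_m/\Fil_D\sH^{q+1}_m\bigr).
\]
By Proposition~\ref{prop:sheaf}, the kernel of the last map is $\Fil_DH^{q+1}_m(U)$. The same
proposition identifies each stalk of $\Fil_D\sH^{q+1}_m$ with the group of classes in
$H^{q+1}_m(A)$ whose conductors are bounded by $D$.

In case (P), goodness is Proposition~\ref{prop:good}(1). By Proposition~\ref{prop:P}(1), the
inclusion of the filtered two-term complex in \eqref{eq:Rj} is bijective on $\sH^0$ and
injective on $\sH^1$. Its image on $\sH^1$ is $\Fil_D\sH^{q+1}_m$, by
Proposition~\ref{prop:P}(2). This proves (1).

In (2), the sheaf $\sH^{q+1}_m$ is supported on $V(p)$, so $\Fil_0\sH^{q+1}_m=0$ by
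Theorem~\ref{thm:purity}. In (3), every class has $\sw_i\le\Theta_i$ by (K4). So the stalk in
question is $\sV^{D^*}$, which equals $\sU^{D^*}$ by Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:funct}]
We may assume that $\sO_K$ is strictly henselian with residue characteristic $p$. Let
$\bar x$ be the image of its closed point, and let $f$ be an equation of $D$ at $\bar x$. By
Proposition~\ref{prop:sheaf}, \eqref{eq:test} holds at $(\bar x,0)$. Pull it back to the
strict localization of $\mathbb A^1_{\sO_K}$ at the origin of the closed fibre, and then to
the strict henselization of the Gauss valuation. This shows that $\{\chi_K,1+fT\}$ has
conductor zero. Lemma~\ref{lem:test} gives $\sw(\chi_K)\le v(f)$. The last assertion follows
by applying this at the generic points of the boundary of $X'$.
\end{proof}

\end{document}
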